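\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Wegner estimate and band edge localization\\ for random magnetic fields on the lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

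\begin{document}
\maketitle

\begin{abstract}
We study the random operators
\[
 (H_U\psi)(x)=\sum_{y\sim x}U_{xy}\psi(y),\qquad x\in\ZZ^d,\quad d\ge2,
\]
where the $U_{xy}$ are random phases or, more generally, random elements of $\mathrm U(N)$ or $\mathrm{SU}(N)$. There is no random potential. The basic example is the random flux model on $\ZZ^2$.

These operators are not monotone in any combination of the random parameters. Wegner estimates were available near the ends of the spectrum, and for special flux distributions which exclude the uniform one.

We prove a Wegner estimate at every non-zero energy, for every flux distribution with a bounded density and in every dimension $d\ge2$. It is linear in the volume and bounds the density of states by $C/|E|$. It also applies to lattice gauge fields at arbitrary coupling. For independent fluxes or links we then obtain exponential and dynamical localization at every band edge, including the edges of inner gaps, under a mild condition on the support of the distribution.
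\end{abstract}

\section{Introduction}

An electron which hops on a lattice in a magnetic field acquires a phase along each edge. The product of the phases around a plaquette is the magnetic flux through it. If the fluxes on $\ZZ^2$ are independent random variables, one speaks of the \emph{random flux model}. It has been studied in physics for decades, usually with uniformly distributed fluxes, see e.g.\ \cite{LF81,AS99}.

A proof of localization by multiscale analysis needs two inputs. One is a \emph{Wegner estimate} \cite{Weg81}, which bounds the expected number of eigenvalues in a small interval. The other is an \emph{initial length scale estimate}. For a random potential, both are usually derived from the fact that eigenvalues increase with the potential. For a magnetic field, the derivative of an eigenvalue with respect to a phase is the current of the eigenfunction through the edge. It has no sign, and it may vanish on all edges at once.

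The problem addressed here is whether magnetic disorder alone yields a locally bounded density of states away from the band center, and localization at the band edges. The closest results known to us are the following.
\begin{itemize}
\item Nakamura \cite{Nak00} proves Lifshitz tails for independent fluxes whose distribution contains the trivial flux in its support. Klopp, Nakamura, Nakano and Nomura \cite{KNNN03} prove a Wegner estimate and localization near the ends of the spectrum for a special model, in which adjacent fluxes cancel in pairs.
\item Erd\H os and Hasler \cite{EH12b} treat independent fluxes on $\ZZ^2$ which have smooth densities and stay away from $0$ and $\pi$. Their Wegner estimate holds near the ends of the spectrum and contains a higher power of the volume. They deduce localization at the outer band edges. The idea of replacing monotonicity by a lower bound on the current is theirs; see \cite{EH12a} for the continuum.
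\item If the \emph{moduli} of the hopping terms are random, a scaling argument gives a Wegner estimate at non-zero energies \cite{KN03}. Phases cannot be scaled.
\item Bourgain \cite{Bou09} uses subharmonicity as a substitute for the Wegner estimate within a multiscale induction. This presupposes an initial estimate and does not bound the density of states. Fractional moment bounds for non-monotone on-site disorder are proven in \cite{ETV11,ESS14}.
\end{itemize}
The recent advances for the Anderson model, such as \cite{LLZ26,OAI26}, concern random potentials.

Our starting point is the treatment of sign-changing alloy-type potentials in Tautenhahn's thesis \cite{Tau12}, which is based on \cite{ETV10,ETV11,PTV11}. It replaces monotonicity by two devices. First, the dependence on one random variable is captured by a determinant of fixed size, hence by a polynomial with boundedly many roots \cite[Section~3.1]{Tau12}. Second, sign-changing single-site terms are combined, with coefficients of both signs, into something positive \cite[Chapter~4]{Tau12}.

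In the magnetic case no fixed combination is positive, since all derivatives of $H_U$ have trace zero. However, counting roots controls the \emph{absolute value} of each current. We may therefore choose the signs separately for each eigenfunction. What remains is to show that an eigenfunction always carries enough current. In detail, we
\begin{itemize}
\item prove an averaging estimate for currents and deduce the Wegner estimate, see Sections~\ref{sec:average} and~\ref{sec:wegner};
\item prove the required lower bound on the current at all non-zero energies by a dimension count, see Section~\ref{sec:current}. This is the main new step;
\item use the same bound to obtain an initial length scale estimate at any band edge, without knowing where the edge lies, see Section~\ref{sec:loc}.
\end{itemize}

\section{Magnetic lattice model, main results and regularity properties}

\subsection{The model}

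Let $d\ge2$. We write $x\sim y$ for nearest neighbors in $\ZZ^d$, and we set $\Lambda_{L,x}=\{y\in\ZZ^d:|y-x|_\infty\le L\}$ and $\Lambda_L=\Lambda_{L,0}$. The set of edges is $\cE$, and $\cE(\Lambda)$ is the set of edges with both ends in $\Lambda$.

Let $G=\mathrm U(N)$ with $N\ge1$, or $G=\mathrm{SU}(N)$ with $N\ge2$. Distances in $G$ refer to the operator norm. The group $G$ acts transitively on the unit sphere of $\CC^N$, which has dimension $m:=2N-1$.

A configuration $U\in G^{\cE}$ assigns a \emph{link} $U_e=U_{xy}$ to each positively oriented edge $e=(x,y)$, and we put $U_{yx}=U_{xy}^{-1}$. On $\ell^2(\ZZ^d;\CC^N)$ we define
\[
 (H_U\psi)(x)=\sum_{y\sim x}U_{xy}\psi(y).
\]
This operator is self-adjoint with $\|H_U\|\le2d$. Its compression to $\ell^2(\Lambda;\CC^N)$ is denoted by $H_\Lambda$. Let $\PP$ be a probability measure on $G^\cE$ with expectation $\EE$. For finite $K\subset\cE$ let $\lambda_K$ be the normalized Haar measure on $G^K$.

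\begin{assumption}\label{A}
There is a constant $D$ such that for each finite $K\subset\cE$ we have $\PP\le D^{|K|}\,\lambda_K\otimes\mathbb Q_K$ with some probability measure $\mathbb Q_K$ on $G^{\cE\setminus K}$.
\end{assumption}

\begin{assumption}\label{B}
Let $\nu$ be a probability measure on $G$ with a bounded density $\rho$. Assume that there are $C>0$ and $\tau\in(0,1]$ with
\begin{equation}\label{eq:support}
 \nu\{g:\dist(g,G\setminus\supp\nu)<t\}\le Ct^\tau\qquad\text{for all }t>0,
\end{equation}
and that one of the following holds.
\begin{itemize}
\item[(i)] The links are independent with law $\nu$.
\item[(ii)] We have $d=2$ and $G=\mathrm U(1)$, and the fluxes $U_p$ are independent with law $\nu$. Here $U_p$ is the counterclockwise product of the links around the plaquette $p$.
\end{itemize}
\end{assumption}

Condition \eqref{eq:support} holds if $\supp\nu=G$, or if $G=\mathrm U(1)$ and $\supp\nu$ is a finite union of arcs.

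In case (ii) the fluxes determine $H_U$ up to a gauge transformation, which affects none of our statements. To fix $\PP$, we take any links with the given fluxes and replace $U_{xy}$ by $g_xU_{xy}g_y^{-1}$, where the $g_x$ are independent and Haar distributed.

\subsection{Main results}

Our first result needs neither independence nor translation invariance.

\begin{theorem}[Wegner estimate]\label{thm:wegner}
Let Assumption~\ref{A} hold. There are $C$ and $L_0$, depending only on $d$, $G$ and $D$, such that for all cubes $\Lambda=\Lambda_{L,x}$ with integer $L\ge L_0$ and all Borel sets $I\subset\RR\setminus\{0\}$
\[
 \EE\bigl(\Tr\chi_I(H_\Lambda)\bigr)\le C\,|\Lambda|\int_I\frac{\mathrm dE}{|E|}.
\]
\end{theorem}

If $\PP$ is ergodic, we may let $L\to\infty$ for open $I$. Hence the density of states exists on $\RR\setminus\{0\}$ and is at most $C/|E|$.

Under Assumption~\ref{B} the spectrum of $H_U$ equals almost surely a fixed set $\Sigma$. A \emph{band edge} is a finite endpoint of a component of $\RR\setminus\Sigma$.

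\begin{theorem}[Localization at all band edges]\label{thm:loc}
Let Assumption~\ref{B} hold and let $E_0$ be a band edge. There is an open interval $I\ni E_0$ in which $H_U$ has almost surely pure point spectrum with exponentially decaying eigenfunctions. Moreover, for every $\zeta\in(0,1)$ there is $C_\zeta$ such that for all $x,y\in\ZZ^d$
\[
 \EE\Bigl(\sup_{t\in\RR}\bigl\|\chi_{\{x\}}\mathrm e^{-\mathrm itH_U}\chi_I(H_U)\chi_{\{y\}}\bigr\|^2\Bigr)\le C_\zeta\,\mathrm e^{-|x-y|_\infty^\zeta}.
\]
\end{theorem}

\begin{remark}
In comparison with \cite{EH12b}, Theorem~\ref{thm:wegner} removes the restrictions on the energy, on the support and smoothness of the density, and on the dimension. Its volume dependence is optimal. Theorem~\ref{thm:loc} covers uniformly distributed fluxes, for which $\Sigma=[-4,4]$. It also covers fluxes distributed on an arbitrary arc, where the band edges are not known explicitly and inner gaps may occur.
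\end{remark}

\begin{remark}
The energy zero has to be excluded from Theorem~\ref{thm:wegner}. The two sublattices of $\Lambda_L$ differ in size, so $H_{\Lambda_L}$ has a kernel for every $U$. In $d=2$ the density of states is predicted to diverge like $|E|^{-1}$, up to a factor which varies more slowly than any power \cite{Gad93,MDH02}. Thus the power in our bound is expected to be optimal. We do not prove this. We also make no claim about localization in the interior of the bands, or about operators on $L^2(\RR^d)$.
\end{remark}

\begin{remark}
Every Gibbs measure of Wilson's lattice gauge theory satisfies Assumption~\ref{A}, at any coupling $\beta$. Indeed, the conditional density of the links in $K$, given all others, is at most $\mathrm e^{C|\beta||K|}$.
\end{remark}

Below, $C$ and $c$ denote positive constants which may change from line to line. They never depend on $U$, $\psi$, $E$, $I$ or $L$.

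\subsection{Regularity properties}

Under Assumption~\ref{B}, let $\Omega_0$ be the set of configurations whose links (in case (i)) or fluxes (in case (ii)) all lie in $\supp\nu$.

\begin{lemma}\label{lem:reg}
Assumption~\ref{B} implies Assumption~\ref{A}. Moreover, $\PP$ is translation invariant and ergodic, the link configurations of pairwise disjoint cubes are independent, and $\sigma(H_U)\subset\Sigma$ for every $U\in\Omega_0$.
\end{lemma}

\begin{proof}
In case (i) only the last claim needs a proof. Consider case (ii). Two link configurations on a cube with equal fluxes are gauge equivalent. Hence, given all fluxes, the links of a cube are uniformly distributed among those compatible with the fluxes in that cube, independently for disjoint cubes. This gives the asserted independence.

The map from the links to the fluxes of a cube is a surjective homomorphism of tori. Therefore the links of the cube have the density $\prod_p\rho(U_p)$. This shows translation invariance, and ergodicity follows from independence.

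Now repeat the construction with $\rho$ replaced by $1$ on the at most $2|K|$ plaquettes which contain an edge of $K$. The new densities do not depend on the links in $K$. So the new measure has the form $\lambda_K\otimes\mathbb Q_K$, and Assumption~\ref{A} holds with $D=\|\rho\|_\infty^2$.

In both cases every neighborhood of $U\in\Omega_0$ has positive probability. If $E\in\sigma(H_U)$ and $\epsilon>0$, there is a finitely supported $\psi$ with $\|(H_U-E)\psi\|<\epsilon\|\psi\|$. This inequality persists on a neighborhood of $U$, so $\dist(E,\Sigma)<\epsilon$.
\end{proof}

\section{Spectral averaging and determinants}\label{sec:average}

In this section we average over a single link. For $a,b\in\CC^N$ let
\[
 |a\wedge b|=\bigl(|a|^2|b|^2-(\re\langle a,b\rangle)^2\bigr)^{1/2}
\]
be the area of the parallelogram which they span in $\RR^{2N}$. The \emph{current} of $\psi$ through $e=(x,y)$ is
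\[
 J_e(\psi)=|\psi(x)\wedge U_{xy}\psi(y)|.
\]
It does not depend on the orientation of $e$. For $N=1$ it equals $|\operatorname{Im}\overline{\psi(x)}U_{xy}\psi(y)|$.

Fix a basis $\mathcal B$ of the Lie algebra of $G$ whose elements have eigenvalues in $\{0,\pm\mathrm i\}$. The standard basis built from matrix units has this property. By transitivity, the vectors $Xb$, $X\in\mathcal B$, span the real orthogonal complement of any $b\ne0$. Compactness of the sphere then gives
\begin{equation}\label{eq:wedge}
 |a\wedge b|\le C\max_{X\in\mathcal B}|\re\langle a,Xb\rangle|.
\end{equation}
Let $V_{e,X}$ be the derivative of $H_U$ at $t=0$ when $U_e$ is replaced by $\mathrm e^{tX}U_e$. Then
\begin{equation}\label{eq:derivative}
 \langle\psi,V_{e,X}\psi\rangle=2\re\langle\psi(x),XU_{xy}\psi(y)\rangle.
\end{equation}

\begin{lemma}[Averaging of currents]\label{lem:average}
Let $\Lambda$ be finite, $e\in\cE(\Lambda)$, and let $I\subset\RR$ be a Borel set. There is a measurable function $T_e\ge0$ of $U$ with the following properties.
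\begin{itemize}
\item[(a)] If $(\psi_j)$ is an orthonormal eigenbasis of $H_\Lambda$ with eigenvalues $E_j$, then $\sum_{j:E_j\in I}J_e(\psi_j)\le CT_e$.
\item[(b)] For all values of the other links, $\int_GT_e\,\mathrm d\lambda_{\{e\}}\le C|I|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Pi_E$ be the eigenprojections of $H_\Lambda$ and $\|\cdot\|_1$ the trace norm. We put
\[
 T_e=\sum_{X\in\mathcal B}T_{e,X},\qquad T_{e,X}=\sum_{E\in\sigma(H_\Lambda)\cap I}\|\Pi_EV_{e,X}\Pi_E\|_1 .
\]
The trace norm dominates the sum of the moduli of the diagonal entries in any orthonormal basis. Thus (a) follows from \eqref{eq:wedge} and \eqref{eq:derivative}.

For (b), fix $X$ and let $H(t)$ be the matrix $H_\Lambda$ with $U_e$ replaced by $\mathrm e^{tX}U_e$. By Rellich's theorem its eigenvalues can be listed as analytic functions $E_j(t)$. The derivatives of the branches passing through $E$ are the eigenvalues of $\Pi_EH'(t)\Pi_E$ on the range of $\Pi_E$. The change of variables formula gives
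\begin{equation}\label{eq:area}
 \int_0^{2\pi}T_{e,X}\,\mathrm dt=\sum_j\int_0^{2\pi}\chi_I(E_j(t))|E_j'(t)|\,\mathrm dt=\int_I M(E)\,\mathrm dE,
\end{equation}
where $M(E)$ is the number of pairs $(j,t)$ with $t\in[0,2\pi)$ and $E_j(t)=E$.

Let $E\notin\sigma(H(0))$, and let $P$ be the restriction to the two ends of $e$. Then
\[
 \frac{\prod_j(E_j(t)-E)}{\det(H(0)-E)}=\det\Bigl(1+P\bigl(H(t)-H(0)\bigr)P^*\,P\bigl(H(0)-E\bigr)^{-1}P^*\Bigr).
\]
The matrix on the right has size $2N$, and its entries are trigonometric polynomials of degree at most one. Its determinant has degree at most $2N$ and equals $1$ at $t=0$. So it has at most $4N$ zeros in $[0,2\pi)$, counted with multiplicity. Hence $M(E)\le4N$, and \eqref{eq:area} is at most $4N|I|$. We integrate this bound over $U_e$ and use the invariance of the Haar measure.
\end{proof}

\section{Wegner estimate; proof of Theorem~\ref{thm:wegner}}\label{sec:wegner}

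In this section we state the lower bound on the current and derive the Wegner estimate from it.

We call $x\in\Lambda$ a \emph{peak} of $\psi\in\ell^2(\Lambda;\CC^N)$ if $\psi(x)\ne0$ and $|\psi(y)|\le2^{|x-y|_\infty}|\psi(x)|$ for all $y\in\Lambda$. This is a variant of the dominating boxes of \cite{RV13}.

Let $\psi(z)\ne0$, and let $x$ maximize $2^{-|x-z|_\infty}|\psi(x)|$. Then $x$ is a peak by the triangle inequality, and $|\psi(z)|\le2^{-|x-z|_\infty}|\psi(x)|$. Summing over $z$ we find
\begin{equation}\label{eq:peaks}
 \|\psi\|^2\le C\sum_{x\text{ peak}}|\psi(x)|^2.
\end{equation}

The next proposition provides a length $\ell$ and a function $\delta$ of the links in $\Lambda_\ell$. We write $Q_y=\Lambda_{\ell,y}$, and $\delta_y$ for the value of $\delta$ on the links of $Q_y$. Further, $\cE_y\subset\cE(Q_y)$ is the set of edges with at least one end in $\Lambda_{\ell-1,y}$.

\begin{proposition}[Lower bound on the current]\label{prop:current}
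There are $\ell,k\in\NN$ and a continuous function $\delta:G^{\cE(\Lambda_\ell)}\to[0,1]$, depending only on $d$ and $G$, such that
\begin{equation}\label{eq:tail}
 \lambda_{\cE(\Lambda_\ell)}\{\delta<t\}\le Ct\qquad\text{for all }t>0,
\end{equation}
and such that for every $n\in\NN$ there are $R\in\NN$ and $C_n$ with the following property.

Let $U$ be any configuration, $\Lambda=\Lambda_L$ with $L\ge R$, $|E|\le2d$, $\psi\in\ell^2(\Lambda;\CC^N)$ and $f=(H_\Lambda-E)\psi$. For each peak $x$ of $\psi$ there are $n$ pairwise disjoint cubes $Q_y\subset\Lambda\cap\Lambda_{R,x}$, each of which satisfies
\begin{equation}\label{eq:current}
 |E|\,\delta_y^k\,|\psi(x)|^2\le C_n\Bigl(\sum_{e\in\cE_y}J_e(\psi)+|\psi(x)|\sum_{z\in\Lambda\cap\Lambda_{R,x}}|f(z)|\Bigr).
\end{equation}
\end{proposition}

It is essential that $k$ does not depend on $n$. The weight $\delta_y^{-k}$ need not be integrable, but the smallest of sufficiently many such weights is. We prove the proposition in Section~\ref{sec:current} and first apply it.

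\begin{proof}[Proof of Theorem~\ref{thm:wegner}]
Translates of $\PP$ satisfy Assumption~\ref{A} with the same $D$, so we may assume $\Lambda=\Lambda_L$. We take $n=k+2$ and $L_0=R$. For $x\in\Lambda$ and $e\in\cE(\Lambda\cap\Lambda_{R,x})$ let
\[
 \eta_{x,e}=\min_{(y_1,\dots,y_n)}\ \max_{i:\,e\notin\cE(Q_{y_i})}\delta_{y_i},
\]
where the minimum runs over all families of $n$ pairwise disjoint cubes $Q_{y_i}\subset\Lambda_{R,x}$. This function depends only on the links in $K=\cE(\Lambda_{R,x})$, and it does not depend on $U_e$.

The number of families is bounded by a constant, and in each family at least $k+1$ cubes do not contain $e$. By \eqref{eq:tail} we get $\lambda_K\{\eta_{x,e}<t\}\le Ct^{k+1}$. Hence
\begin{equation}\label{eq:weight}
 \int\eta_{x,e}^{-k}\,\mathrm d\lambda_K\le C.
\end{equation}
In particular $\eta_{x,e}>0$ almost surely, by Assumption~\ref{A}.

Let $\psi$ be a normalized eigenfunction of $H_\Lambda$ with eigenvalue $E$, so that $f=0$. For each peak we use \eqref{eq:current} for the cube with the largest $\delta_y$. This value is at least $\eta_{x,e}$ for every $e$. With \eqref{eq:peaks} we obtain
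\[
 |E|\le C\sum_{x\in\Lambda}\ \sum_{e\in\cE(\Lambda\cap\Lambda_{R,x})}\eta_{x,e}^{-k}J_e(\psi).
\]
Suppose that $I\subset\{\epsilon\le|E|<2\epsilon\}$ for some $\epsilon>0$. We sum over the eigenvalues in $I$ and get from Lemma~\ref{lem:average}(a)
\[
 \epsilon\Tr\chi_I(H_\Lambda)\le C\sum_{x\in\Lambda}\ \sum_{e\in\cE(\Lambda\cap\Lambda_{R,x})}\eta_{x,e}^{-k}T_e.
\]
In the expectation of each summand we bound $\PP$ by $D^{|K|}\lambda_K\otimes\mathbb Q_K$ and integrate over $U_e$ first. Lemma~\ref{lem:average}(b) and \eqref{eq:weight} give $\EE(\eta_{x,e}^{-k}T_e)\le C|I|$. Therefore
\[
 \EE\bigl(\Tr\chi_I(H_\Lambda)\bigr)\le C|\Lambda|\frac{|I|}{\epsilon}\le2C|\Lambda|\int_I\frac{\mathrm dE}{|E|}.
\]
A dyadic decomposition of a general set $I$ completes the proof.
\end{proof}

\section{Positive combinations of currents; proof of Proposition~\ref{prop:current}}\label{sec:current}

In this section we first show that solutions without current occur only for an exceptional set of links. We then make this quantitative, and finally pass from one cube to $n$ cubes.

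\begin{remark}[Preliminaries]\label{rem:sa}
The group $G$ is a compact real algebraic set. We use the following facts.
\begin{itemize}
\item[(a)] Projections and closures of semialgebraic sets are semialgebraic, and neither operation increases the dimension. If a semialgebraic map has an image of dimension at most $p$ and fibers of dimension at most $q$, then its domain has dimension at most $p+q$. See \cite[Chapter~2]{BCR98} and \cite[Chapter~4]{vdD98}.
\item[(b)] (\L ojasiewicz inequality.) Let $g$ and $h$ be continuous semialgebraic functions on a compact semialgebraic set, such that $g$ vanishes wherever $h$ does. Then $|g|^k\le C|h|$ for some $k\in\NN$ and $C>0$ \cite[Corollary~2.6.7]{BCR98}.
\item[(c)] A bounded semialgebraic set of dimension $p$ can be covered by $Ct^{-p}$ balls of radius $t$, for all $t\in(0,1]$ \cite[Chapter~5]{YC04}.
\end{itemize}
\end{remark}

We fix an even number $\ell\ge2$ with
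\begin{equation}\label{eq:ell}
 \Bigl(1+\frac{3^{-d}}{m+2}\Bigr)^{\ell/2}>(2\ell+1)^d
\end{equation}
and abbreviate $\mathcal U=G^{\cE(\Lambda_\ell)}$.

Let $U\in\mathcal U$, $E\in\RR$ and $\psi:\Lambda_\ell\to\CC^N$. A site $y\in\Lambda_{\ell-1}$ is \emph{flat} if the $2d+1$ vectors $\psi(y)$ and $U_{yx}\psi(x)$, $x\sim y$, lie on one real line through the origin. We call $(U,E,\psi)$ \emph{degenerate} if
\begin{itemize}
\item[(D1)] $(H_U\psi)(y)=E\psi(y)$ for all $y\in\Lambda_{\ell-1}$, and
\item[(D2)] every $x\in\Lambda_{\ell-2}$ with $\psi(x)\ne0$ is flat and has a flat neighbor.
\end{itemize}
For $E\ne0$, a solution whose currents all vanish is degenerate. The flat neighbor is part of the definition so that the next lemma remains true at $E=0$. This is what produces the factor $|E|$ in \eqref{eq:current}, rather than a higher power.

\begin{lemma}\label{lem:generic}
Let $\mathcal Z$ be the set of $U\in\mathcal U$ which occur in a degenerate triple with $\psi(0)\ne0$. Then $\mathcal Z$ is semialgebraic and $\dim\mathcal Z<\dim\mathcal U$.
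\end{lemma}

The proof compares the support of $\psi$ with the zeros adjacent to it. A related count describes the point spectrum of periodic operators on trees \cite{Aom91,BGM22}.

\begin{proof}
The set $\mathcal Z$ is a projection of a semialgebraic set. For a degenerate triple with $\psi(0)\ne0$ put $S=\supp\psi$ and $s(r)=|S\cap\Lambda_r|$.

\emph{Step 1: choice of a radius.} Let $2\le r\le\ell$, and take $x\in S\cap\Lambda_{r-2}$ with maximal first coordinate. Let $\mathbf e_i$ be the coordinate vectors. By (D1) at $x+\mathbf e_1$, one of the sites $x+\mathbf e_1$, $x+2\mathbf e_1$ and $x+\mathbf e_1\pm\mathbf e_i$, $i\ne1$, belongs to $S$. By maximality it lies in $\Lambda_r\setminus\Lambda_{r-2}$. Thus $s(r)-s(r-2)\ge1$.

Since $s(0)=1$ and $s(\ell)\le(2\ell+1)^d$, Ineq.~\eqref{eq:ell} yields an even $r\in[2,\ell]$ with $(m+2)(s(r)-s(r-2))<3^{-d}s(r-2)$. For this $r$ we have
\begin{equation}\label{eq:radius}
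 1+(m+1)\bigl(s(r)-s(r-2)\bigr)-3^{-d}s(r-2)<0.
\end{equation}
We write $S_0=S\cap\Lambda_{r-2}$.

At a flat site $y$, condition (D1) becomes a scalar equation
\begin{equation}\label{eq:moduli}
 \sum_{x\sim y}\epsilon_{yx}|\psi(x)|=E|\psi(y)|,\qquad\epsilon_{yx}\in\{\pm1\}.
\end{equation}
There are finitely many possibilities for $S$, for $r$, for the set of flat sites and for these signs. Fix one of them, with \eqref{eq:radius} satisfied. Let $\mathcal A$ be the semialgebraic set of all $(U,E,\psi|_{\Lambda_r})$ which come from a degenerate triple with these data. It suffices to prove $\dim\mathcal A<\dim\mathcal U$. To this end we project $\mathcal A$ to the coordinates $(E,\psi|_{\Lambda_r})$.

\emph{Step 2: the image.} Some residue class modulo $3\ZZ^d$ meets $S_0$ in a set $S_1$ with $|S_1|\ge3^{-d}s(r-2)$. For each $x\in S_1$ choose a flat neighbor $y$. Equation \eqref{eq:moduli} at $y$ involves only sites of $\Lambda_r$, and no site of $S_1$ other than $x$. Hence the moduli of $\psi$ on $S_1$ are determined by $E$ and the remaining moduli. Each site of $S\cap\Lambda_r$ carries one modulus and $m$ angular variables. So the image has dimension at most
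\begin{equation}\label{eq:image}
 1+(m+1)s(r)-3^{-d}s(r-2).
\end{equation}

\emph{Step 3: the fibers.} Fix $E$ and $\psi|_{\Lambda_r}$. For $x\in S\cap\Lambda_r$, the map $U_{yx}\mapsto U_{yx}\psi(x)$ sends $G$ onto a sphere of dimension $m$, and its fibers are cosets of one subgroup. We may therefore compute codimensions on products of spheres. The following constraints concern pairwise disjoint groups of links.
\begin{itemize}
\item[(1)] Consider an edge with one end $x\in S_0$ and the other end $y\in S$. Since $x$ is flat, $U_{xy}\psi(y)\in\RR\psi(x)$. This condition has codimension $m$.
\item[(2)] Consider a site $y\notin S$ adjacent to $S_0$. Let $x_1,\dots,x_j$ be its neighbors in $S$, all of which lie in $\Lambda_r$. The vectors $v_i=U_{yx_i}\psi(x_i)$ add up to zero, so $j\ge2$.

If $y$ is flat, then $v_1$ determines the other $v_i$ up to signs. The codimension is at least $m(j-1)\ge mj/2$.

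If $y$ is not flat, then $j\ge3$. The function $|v_1+\dots+v_{j-1}|^2$ is then a non-constant polynomial on a connected product of spheres. It has to take the value $|\psi(x_j)|^2$, and $v_j$ is determined by the other vectors. The codimension is at least $m+1\ge j(m+1)/(2d)$.
\end{itemize}
There are $2d\,s(r-2)$ ordered pairs $(x,y)$ with $x\in S_0$ and $y\sim x$, and each belongs to one of these groups. A group of kind (1) accounts for at most two pairs, and a group of kind (2) for at most $j$. Since $d\ge2$, we have $m/2\ge(m+1)/(2d)$. Thus every group contributes a codimension of at least $(m+1)/(2d)$ per pair. The fibers therefore have dimension at most
\begin{equation}\label{eq:fiber}
 \dim\mathcal U-(m+1)s(r-2).
\end{equation}
By \eqref{eq:radius}, the sum of \eqref{eq:image} and \eqref{eq:fiber} is smaller than $\dim\mathcal U$. Remark~\ref{rem:sa}(a) gives the claim.
\end{proof}

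We define $\delta(U)=\min\{1,\dist(U,\mathcal Z)\}$, using the Euclidean distance in the ambient space of $\mathcal U$. Balls of radius $2t$ have Haar measure at most $Ct^{\dim\mathcal U}$. Hence Lemma~\ref{lem:generic} and Remark~\ref{rem:sa}(c) imply \eqref{eq:tail}.

\begin{lemma}\label{lem:local}
There is $k\in\NN$ such that for all $U\in\mathcal U$, $|E|\le2d$ and $\psi:\Lambda_\ell\to\CC^N$ with $\max|\psi|\le1$
\[
 |E|\,\delta(U)^k|\psi(0)|^k\le C\Bigl(\sum_{e\in\cE_0}J_e(\psi)+\sum_{y\in\Lambda_{\ell-1}}|f(y)|\Bigr),\qquad f=(H_U-E)\psi.
\]
\end{lemma}

\begin{proof}
For $y\in\Lambda_{\ell-1}$ let $F(y)$ be the sum of $|a\wedge b|$ over all pairs among the vectors $\psi(y)$ and $U_{yx}\psi(x)$, $x\sim y$. Then $F(y)=0$ if and only if $y$ is flat. On the compact set of triples admitted in the lemma, the function
\[
 h=\sum_{y\in\Lambda_{\ell-1}}|f(y)|+\sum_{x\in\Lambda_{\ell-2}}|\psi(x)|\Bigl(F(x)+\min_{y\sim x}F(y)\Bigr)
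\]
is continuous and semialgebraic. It vanishes only at degenerate triples, and there $\delta(U)|\psi(0)|=0$. Remark~\ref{rem:sa}(b) gives $\delta(U)^k|\psi(0)|^k\le Ch$.

It remains to bound $|E|h$. The sine of the angle between two lines is a metric, so $|v|\,|a\wedge b|\le|a|\,|v\wedge b|+|b|\,|v\wedge a|$. With $v=\psi(y)$ this gives
\[
 |\psi(y)|F(y)\le C\sum_{e\ni y}J_e(\psi),\qquad y\in\Lambda_{\ell-1}.
\]
For $x\in\Lambda_{\ell-2}$, let $y$ be a neighbor at which $|\psi|$ is largest. Then $|E||\psi(x)|\le2d|\psi(y)|+|f(x)|$. Since $F\le C$, we get
\[
 |E|\,|\psi(x)|F(y)\le C\sum_{e\ni y}J_e(\psi)+C|f(x)|.
\]
The last two displays and $|E|\le2d$ yield the required bound on $|E|h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:current}]
Put $b=2n(2\ell+1)+\ell$ and $R=2^{d+2}b$. Let $x$ be a peak and $\Phi=\sum_{z\in\Lambda\cap\Lambda_{R,x}}|f(z)|$.

We use the cone property of lattice equations, cf.\ \cite{LZ22}. Let $u=\pm\mathbf e_i$ and $z,z+u\in\Lambda\cap\Lambda_{R,x}$. By the equation at $z+u$, there is a site $z'\in\Lambda$ among $z+u$, $z+2u$ and $z+u\pm\mathbf e_j$, $j\ne i$, with $|\psi(z)|\le4d|\psi(z')|+\Phi$. Hence
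\begin{equation}\label{eq:step}
 |\psi(z)|+\Phi\le4d\bigl(|\psi(z')|+\Phi\bigr).
\end{equation}
We call $z\mapsto z'$ a step in direction $u$. It advances by one or two in this direction and changes every other coordinate by at most one.

First we move from $x$ away from the boundary. For $i=1,\dots,d$ in turn, we make $b_i=2^{d-i}b$ steps. The direction is $\mathbf e_i$ if the $i$-th coordinate is non-positive at the start of this stage, and $-\mathbf e_i$ otherwise. In the first case the $i$-th coordinate lies in $[-L+b_i,2b_i]$ after the stage. The later stages change it by at most $\sum_{j>i}b_j=b_i-b$. The second case is symmetric. As $L\ge R$, we end in $\Lambda_{L-b}$.

Next we make $n(2\ell+1)$ steps in direction $\mathbf e_1$ and record the position after every $2\ell+1$ of them. The cubes $Q_y$ around the $n$ recorded sites are pairwise disjoint and contained in $\Lambda$. At most $2^db$ steps were made in total, so these cubes and all sites used lie in $\Lambda_{R,x}$. By \eqref{eq:step}, each recorded site $y$ satisfies
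\[
 |\psi(x)|\le A\bigl(|\psi(y)|+\Phi\bigr),\qquad A=(4d)^R.
\]
If $\Phi\ge|\psi(x)|/(2A)$, then \eqref{eq:current} holds with $C_n=4dA$. Otherwise $|\psi(y)|\ge|\psi(x)|/(2A)$. Since $x$ is a peak, $|\psi|\le M:=2^R|\psi(x)|$ on $Q_y$. Lemma~\ref{lem:local}, applied to $\psi/M$ on $Q_y$, gives
\[
 |E|\,\delta_y^k\,(2^{R+1}A)^{-k}\le C\Bigl(M^{-2}\sum_{e\in\cE_y}J_e(\psi)+M^{-1}\Phi\Bigr).
\]
Multiplication by $M^2$ yields \eqref{eq:current}.
\end{proof}

\section{Initial length scale estimate and localization; proof of Theorem~\ref{thm:loc}}\label{sec:loc}

Throughout this section Assumption~\ref{B} holds and $E_0$ is a band edge. Constants may now depend on $E_0$ and $\nu$.

Conjugation by $(-1)^{x_1+\dots+x_d}$ turns $H_U$ into $-H_U$, so $\Sigma=-\Sigma$. We may therefore assume that
\begin{equation}\label{eq:gap}
 (E_0,E_0+\kappa)\cap\Sigma=\emptyset\qquad\text{for some }\kappa>0.
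\end{equation}

We also have $E_0\ne0$, by the argument of \cite{DS84}. Otherwise $0$ is isolated in $\Sigma$, and the projection $\Pi$ onto $\ker H_U$ is almost surely non-zero. By Step~1 in the proof of Lemma~\ref{lem:generic}, a solution which vanishes on $\Lambda_L\setminus\Lambda_{L-2}$ vanishes on $\Lambda_L$. So $\chi_{\Lambda_L}\Pi\chi_{\Lambda_L}$ has rank, and hence trace, at most $CL^{d-1}$. Translation invariance then forces $\Pi=0$, a contradiction.

The idea of the next lemma is that an approximate eigenfunction at $E_0$ carries current. An admissible change of the links would then push spectrum into the gap. For random potentials, a related lifting argument at band edges is used in \cite{ST20}.

\begin{lemma}\label{lem:lifting}
With probability tending to one as $L\to\infty$, all $\psi$ supported in $\Lambda_L$ satisfy
\begin{equation}\label{eq:lifting}
 \|(H_U-E_0)\psi\|\ge L^{-1/2}\|\psi\|.
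\end{equation}
\end{lemma}

\begin{proof}
Fix $n>5kd/\tau$, let $R$ be as in Proposition~\ref{prop:current}, and let $L\ge R$ and $t=L^{-1/(5k)}$. We call $Q_y$ \emph{good} if $\delta_y\ge t$ and all links (in case (i)) or fluxes (in case (ii)) of $Q_y$ have distance at least $t$ from $G\setminus\supp\nu$.

By \eqref{eq:support}, \eqref{eq:tail} and Lemma~\ref{lem:reg}, a cube fails to be good with probability at most $Ct^\tau$, independently for disjoint cubes. Thus, outside an event of probability at most $CL^dt^{\tau n}\to0$, the following holds: $U\in\Omega_0$, and for each $x\in\Lambda_L$ every family of $n$ disjoint cubes $Q_y\subset\Lambda_{R,x}$ contains a good one. We fix such a $U$.

Let $\psi$ be supported in $\Lambda_L$ with $\|\psi\|=1$, and put $\alpha=\|(H_U-E_0)\psi\|\le4d$. Let $\mathcal F$ be the union of the sets $\cE_y$ over all good cubes $Q_y\subset\Lambda_L$. For each peak we use \eqref{eq:current} with a good cube, and we sum over the peaks. Since $\|f\|\le\alpha$ and $E_0\ne0$, Ineq.~\eqref{eq:peaks} and the Cauchy--Schwarz inequality give
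\[
 t^k\le C\Bigl(\sum_{e\in\mathcal F}J_e(\psi)+\alpha\Bigr).
\]
By \eqref{eq:wedge} and \eqref{eq:derivative} we can choose $X_e\in\mathcal B\cup(-\mathcal B)$ with $\langle\psi,V_{e,X_e}\psi\rangle\ge cJ_e(\psi)$. Then $V=\sum_{e\in\mathcal F}V_{e,X_e}$ satisfies
\begin{equation}\label{eq:positive}
 \langle\psi,V\psi\rangle\ge ct^k-C\alpha.
\end{equation}

For $0\le s\le t/5$ we replace $U_e$ by $\mathrm e^{sX_e}U_e$ for all $e\in\mathcal F$, and we call the resulting operator $H_s$. A link moves by at most $s$ and a flux by at most $4s<t$. Every link or flux which moves belongs to a good cube, since a plaquette containing an edge of $\cE_y$ lies in $Q_y$. So the new configuration is in $\Omega_0$, and $\sigma(H_s)\subset\Sigma$ by Lemma~\ref{lem:reg}. Moreover,
\[
 \|H_s-H_U\|\le2ds\qquad\text{and}\qquad\|H_s-H_U-sV\|\le ds^2.
\]
By \eqref{eq:gap} we have $\kappa(E-E_0)\le(E-E_0)^2$ for all $E\in\Sigma$. The spectral theorem gives
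\[
 \kappa\bigl(s\langle\psi,V\psi\rangle-\alpha-ds^2\bigr)\le\kappa\langle\psi,(H_s-E_0)\psi\rangle\le\|(H_s-E_0)\psi\|^2\le(\alpha+2ds)^2.
\]
With \eqref{eq:positive} and $\alpha\le4d$ we obtain $st^k\le C_1(\alpha+s^2)$ for a constant $C_1\ge3$. The admissible choice $s=t^k/(2C_1)$ yields $\alpha\ge t^{2k}/(4C_1^2)=L^{-2/5}/(4C_1^2)$. This exceeds $L^{-1/2}$ for large $L$.
\end{proof}

We write $\partial\Lambda_L=\Lambda_L\setminus\Lambda_{L-1}$.

\begin{proposition}[Initial length scale estimate]\label{prop:initial}
For every $\theta>0$
\begin{equation}\label{eq:initial}
 \lim_{L\to\infty}\PP\Bigl(\bigl\|\chi_{\Lambda_{L/3}}(H_{\Lambda_L}-E_0)^{-1}\chi_{\partial\Lambda_L}\bigr\|\le L^{-\theta}\Bigr)=1.
\end{equation}
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:wegner}, $\|(H_{\Lambda_L}-E_0)^{-1}\|\le L^{d+1}$ with probability at least $1-C/L$. We assume this bound and \eqref{eq:lifting}, and we use a Combes--Thomas weight.

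Let $v$ be a unit vector supported in $\partial\Lambda_L$ and $u=(H_{\Lambda_L}-E_0)^{-1}v$. Put $\beta=L^{-1/2}/(8d)$ and $w(x)=\mathrm e^{\beta(L-|x|_\infty)}-1$ on $\Lambda_L$. Since $w$ vanishes on $\partial\Lambda_L$, we have $(H_U-E_0)wu=[H_{\Lambda_L},w]u$. For $x\sim y$ in $\Lambda_L$ we have $|w(x)-w(y)|\le2\beta(w(y)+1)$. Hence
\[
 L^{-1/2}\|wu\|\le\|(H_U-E_0)wu\|\le4d\beta\bigl(\|wu\|+\|u\|\bigr),
\]
which means $\|wu\|\le\|u\|\le L^{d+1}$. On $\Lambda_{L/3}$ we have $w\ge\mathrm e^{\sqrt L/(12d)}-1$, and the claim follows.
\end{proof}

We finish with the bootstrap multiscale analysis of Germinet and Klein in its lattice form. Its remaining hypotheses (resolvent and eigenfunction inequalities, a bound on the number of eigenvalues, and a generalized eigenfunction expansion) hold for every bounded nearest neighbor operator.

\begin{theorem}[\cite{GK01}, see also \cite{Kle08}]\label{thm:msa}
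Consider an ergodic, uniformly bounded, self-adjoint nearest neighbor operator on $\ell^2(\ZZ^d;\CC^N)$ whose restrictions to pairwise disjoint cubes are independent. Assume that
\[
 \PP\bigl(\dist(E,\sigma(H_{\Lambda_L}))\le\eta\bigr)\le C\eta L^d
\]
for all $E$ in a neighborhood of $E_0$, all $\eta>0$ and all large $L$. Assume also that \eqref{eq:initial} holds for some $\theta>d$. Then the conclusions of Theorem~\ref{thm:loc} hold in an open interval containing $E_0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
Lemma~\ref{lem:reg} gives ergodicity and independence. Let $|E-E_0|<|E_0|/4$. The eigenvalue bound in Theorem~\ref{thm:msa} follows from Theorem~\ref{thm:wegner} if $\eta\le|E_0|/4$, and it is trivial otherwise once $C\ge4/|E_0|$. Proposition~\ref{prop:initial} gives \eqref{eq:initial}. Thus Theorem~\ref{thm:msa} applies.
\end{proof}

\end{document}
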